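# Foliation independence of spatially averaged cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We control the dependence of spatially averaged cosmologies on the choice of slices, for closed universes whose matter obeys the strong energy condition and has arbitrary tilt and vorticity. We show that the data on a single slice bound the volume of every other slice of space-time. The bound is attained from every slice of an empty open universe. It implies that the averaged scale factors of two foliations, compared at equal four-volume, agree to second order in the peculiar velocity that makes the expansion uniform, with an optimal coefficient. No background metric is used, and the error involves neither the lapse nor the density contrast. We also bound from above the time-smeared sum of all backreaction terms in an arbitrary foliation.

## I. Introduction

A homogeneous cosmological model can be extracted from an inhomogeneous space-time by averaging the scalar Einstein equations over spatial hypersurfaces. Buchert carried this out for slices orthogonal to the matter flow, and obtained Friedmann equations corrected by backreaction terms [1]. Larena extended the procedure to observers tilted with respect to the fluid, in an arbitrary coordinate system [2]. Other general systems followed [3, 4], the most complete being those of Buchert, Mourier and Roy [5]. All of them are identities that hold in each foliation separately. They do not say whether two foliations of one space-time give the same averaged universe. The question matters, since the backreaction found in simulations changes by orders of magnitude with the slicing [6] (see also [7]).

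A weak dependence on the foliation was argued qualitatively in [8]. The first quantitative bounds are due to Mourier and Heinesen [9]. They hold for bounded domains and need no energy condition. For slices of small relative tilt they rest on an estimate of the distance between the slices, so they are of first order in the tilt and grow with the size of the domain. Backreaction terms are left there as a possible application. Constraints on the sign of backreaction are known in constant mean curvature (CMC) slicing [10], which need not exist [11], and for metrics close to a given background [12].

In this paper we treat arbitrary foliations of a closed universe. To each slice $S$ we attach a number $\Gamma(S)\geq1$, computed from its first and second fundamental forms. To leading order, $\Gamma-1$ is at most half the mean square of the velocity needed to make the expansion uniform on $S$. We prove three results.

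1. One slice bounds the volume of all other slices, Eq. (12). The bound is sharp.
2. Two slices enclosing the same four-volume have volumes whose ratio is controlled by $\Gamma$, Eq. (16). The averaged scale factor and its smeared acceleration are therefore foliation independent up to second order in that velocity.
3. The smeared total backreaction is bounded above by an explicit quantity that vanishes with $\Gamma-1$, Eq. (28).

Our tools come from comparison geometry. Focusing of normal geodesics is a classical way to bound volumes [13], and was applied to spacelike hypersurfaces in [14, 15]. Lorentzian isoperimetric inequalities are known in Minkowski space [16], in warped products [17], and under Ricci bounds in terms of a time separation [18]. Bounding volumes by fluxes of timelike vector fields is the idea of [19]. We tilt the geodesics by the gradient of a free function, a device borrowed from the Alexandrov–Bakelman–Pucci method as used in [20]. This freedom replaces the fluctuations of the expansion rate, which are of order one in the late Universe, by peculiar velocities, which are small.

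Section II sets up the averaged equation and the tilted observers. Section III derives the volume bound and the foliation independence, and Sec. IV bounds the backreaction. Section V discusses the scope of the results.

## II. Space-time dynamics in an arbitrary foliation

### A. Slices and averaged equation

The space-time $(\mathcal M,g)$ is smooth, connected, four-dimensional and globally hyperbolic, with compact Cauchy surfaces. It obeys Einstein's equations with $\Lambda\ge0$, and we write $\lambda_c=\sqrt{3\Lambda}$. The matter is a perfect fluid of four-velocity $u^a$ with $\rho+p\geq0$ and $r\equiv4\pi G(\rho+3p)\geq0$. For every unit timelike vector $X^a$,

$$
R_{ab}X^aX^b=r-\Lambda+8\pi G(\rho+p)\left[(u_aX^a)^2-1\right]\ \geq\ r-\Lambda . \tag{1}
$$

The bounds below use only this inequality, for some continuous $r\geq0$. They therefore cover any matter obeying the strong energy condition.

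A *slice* $S$ is a smooth spacelike Cauchy hypersurface. We denote its future unit normal by $n^a$, its metric by $h_{ij}$, its covariant derivative by $D_i$ and its Laplacian by $\Delta$. The expansion tensor of $n^a$ is $\xi_{ij}=-K_{ij}$, with trace $\xi$ and shear $\Sigma_{ij}$, and $\Sigma^2=\frac12\Sigma_{ij}\Sigma^{ij}$. The volume of $S$ is $V(S)$, and $\langle\cdot\rangle$ is the Riemannian average over $S$.

To compare foliations we need a common clock. We use the four-volume $W(S)$ between a fixed reference slice and $S$, counted negatively where $S$ lies to the past. This is the time variable of unimodular gravity [21].

Consider a foliation with lapse $N$, and normalize its time $t$ by $\langle N\rangle=1$. Its leaves can be labelled by $w=W$, with $dw=V\,dt$. The volume scale factor is $a=V^{1/3}$, and $H=\dot a/a$. The shift drops out on closed slices, so we take $\partial_t$ along the normals. Then

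$$
\partial_t\,dV=N\xi\,dV,\qquad \partial_t\xi=\Delta N-N\left(\xi_{ij}\xi^{ij}+R_{ab}n^an^b\right). \tag{2}
$$

Differentiating $V$ twice gives the averaged Raychaudhuri equation [1, 2, 5]

$$
3\frac{\ddot a}{a}=\Lambda-\langle Nr\rangle+\mathcal B . \tag{3}
$$

For a fluid with $u^a=\gamma(n^a+v^a)$, the total backreaction is

$$
\begin{aligned}
\mathcal B={}&\tfrac23\left(\langle N^2\xi^2\rangle-\langle N\xi\rangle^2\right)-2\langle N^2\Sigma^2\rangle+\langle\xi\,\partial_tN+N\Delta N\rangle\\
&-8\pi G\langle N^2(\rho+p)\gamma^2v^2\rangle+\langle(N^2-N)(\Lambda-r)\rangle .
\end{aligned} \tag{4}
$$

For other matter we take Eq. (3) as the definition of $\mathcal B$. With a prime for $d/dw$, one has

$$
V'=3H,\qquad \tfrac34(a^4)''=a^{-2}\left(VV''+\tfrac13V'^2\right)=3\,\frac{\ddot a}{a^3}. \tag{5}
$$

### B. Tilted free-falling observers

Let $\chi$ be any smooth function on a slice $S$. We launch geodesics from $S$, in both time directions, with four-velocity

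$$
Z^a=\alpha n^a+D^a\chi,\qquad \alpha=\sqrt{1+|D\chi|^2}. \tag{6}
$$

These are test observers, unrelated to the fluid, and they may form caustics. Let $q(x,\tau)$ be the point at proper time $\tau$ on the geodesic through $x\in S$. Near $S$ one has $Z_a=-\nabla_a(\tau-\chi(x))$, so the congruence is irrotational.

The tensor $\nabla_aZ_b$ is symmetric and annihilates $Z^a$. Its components tangent to $S$ are $\alpha\xi_{ij}+D_iD_j\chi$. Using $n^a=(Z^a-D^a\chi)/\alpha$ for the normal component, we find the expansion of the observers on $S$:

$$
\vartheta=\left(h^{ij}-\frac{D^i\chi D^j\chi}{\alpha^2}\right)\left(\alpha\xi_{ij}+D_iD_j\chi\right). \tag{7}
$$

We call $\chi$ *admissible* if $\vartheta>\lambda_c$ everywhere on $S$. The slice itself may have contracting regions.

Define $J(x,\tau)$ by writing the pull-back under $q$ of the four-volume element as $\alpha J\,d\tau\,dV$, so that $J(x,0)=1$. As long as $J>0$, the expansion $\theta=\partial_\tau\ln J$ obeys Raychaudhuri's equation without vorticity. By Eq. (1),

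$$
\partial_\tau\theta\leq\Lambda-\tfrac13\theta^2,\qquad\theta(x,0)=\vartheta(x). \tag{8}
$$

## III. The general bound on the averaged volume

### A. Covering space-time by the observers

We first show that the observers reach every event before meeting a caustic. Let $L$ be the Lorentzian distance. We use its standard properties in globally hyperbolic space-times [22]: it is continuous, obeys the reverse triangle inequality, and is realized by geodesics. For $q\in I^+(S)$, set

$$
f(q)=\max\left\{L(x,q)-\chi(x)\ :\ x\in S\cap J^-(q)\right\}.
$$

The maximum exists by compactness.

A maximizer $x$ has $L(x,q)>0$. Otherwise a null geodesic joins $x$ to $q$. Take a point $y$ on it, close to $x$. The squared interval to $y$ is a smooth function on $S$ near $x$, and its gradient at $x$ is nonzero because a null vector is never normal to $S$. A suitable displacement of $x$ by $\epsilon$ thus raises $L$ by at least a constant times $\sqrt\epsilon$. It changes $\chi$ only by $O(\epsilon)$, which contradicts maximality.

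The longest curve from $x$ to $q$ is then a timelike geodesic. By the first variation of length, the part of its initial velocity tangent to $S$ is $D\chi$. It is therefore the world line of one of our observers.

Call the segment $[0,\tau]$ from $x$ *optimal* if $f(q(x,\tau))=\tau-\chi(x)$. This is a closed condition on $(x,\tau)$ for $\tau>0$. By the reverse triangle inequality it passes to shorter segments. Let $c_+(x)\geq 0$ be the supremum of the optimal lengths, which is a measurable function. We have shown that every event of $I^+(S)$ is the end of an optimal segment. On the set $0<\tau<c_+(x)$, two further properties hold.

* *The map $q$ is injective.* Suppose a second optimal segment ends at $q(x,\tau)$. Following it and then continuing along the first geodesic gives a longest curve. Such a curve has no corner, so the two geodesics coincide.
* *The Jacobian $J$ is positive.* For small $\epsilon>0$ and $x'$ near $x$, the points $q(x',\epsilon+\chi(x')-\chi(x))$ form a hypersurface orthogonal to the observers. On it, $f\geq\epsilon-\chi(x)$. A zero of $J$ would be a focal point of this hypersurface. Points beyond a focal point can be reached from the hypersurface by a longer curve [22], which contradicts optimality.

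Maximizing $L(q,x)+\chi(x)$ gives the same statements in $I^-(S)$, on a set $-c_-(x)<\tau<0$.

Now let $S'$ be any other slice, which may cross $S$. Each observer meets $S'$ once, transversally, at a time $\ell(x)$ that is smooth in $x$. Let $m(x)$ be $\ell(x)$ truncated to the interval $[-c_-(x),c_+(x)]$.

The map $x\mapsto q(x,\ell(x))$ sends the set $\{m=\ell\}$ onto $S'$. Its Jacobian there is $\alpha J/\alpha'$, where $\alpha'\geq1$ is the Lorentz factor of the observer relative to $S'$. Since $J(x,m(x))\geq0$ for all $x$, the area formula gives

$$
V(S')\leq\int_S\alpha\,J(x,m(x))\,dV . \tag{9}
$$

The segments between $0$ and $m(x)$ cover the region between $S$ and $S'$ exactly once, apart from the image of the graphs of $\pm c_\pm$, which has measure zero. Hence, for any continuous function $k$,

$$
\int_S^{S'}k\,d\mathrm{vol}_4=\int_S\alpha\int_0^{m(x)}k\,J\,d\tau\,dV . \tag{10}
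$$

The left side is counted negatively where $S'$ lies to the past of $S$. For $k=1$ it equals $W(S')-W(S)$.

### B. The volume bound

Take an admissible $\chi$ and a constant $\lambda>\lambda_c$. Along one geodesic,

$$
J(m)-\lambda\int_0^mJ\,d\tau=1+\int_0^m(\theta-\lambda)J\,d\tau .
$$

Let $\bar\theta$ solve Eq. (8) with equality. It is decreasing and takes every value in $(\lambda_c,\infty)$. Its Jacobian is $\bar J=[(\vartheta^2-3\Lambda)/(\bar\theta^2-3\Lambda)]^{3/2}$. Comparison of the differential equations gives $\theta\leq\bar\theta$ for $\tau>0$ and $\theta\geq\bar\theta$ for $\tau<0$. Thus $J\leq\bar J$ in both directions.

The last integral is therefore at most the integral of $(\bar\theta-\lambda)\bar J$ from $0$ to the time at which $\bar\theta=\lambda$. That time is in the future if $\vartheta>\lambda$ and in the past if $\vartheta<\lambda$. Changing variable to $y=\bar\theta$, with $d\tau=-3\,dy/(y^2-3\Lambda)$, we find

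$$
J(m)-\lambda\int_0^mJ\,d\tau\ \leq\ E_\lambda(\vartheta)\equiv1+3(\vartheta^2-3\Lambda)^{3/2}\int_\lambda^\vartheta\frac{(y-\lambda)\,dy}{(y^2-3\Lambda)^{5/2}} . \tag{11}
$$

Note that $E_\lambda\geq1$, with equality at $\vartheta=\lambda$. Combining Eqs. (9)–(11) gives our main result.

**For any slices $S$ and $S'$, any admissible $\chi$ on $S$, and any $\lambda>\lambda_c$,**

$$
\boxed{\,V(S')\ \leq\ \int_S\alpha\,E_\lambda(\vartheta)\,dV+\lambda\left[W(S')-W(S)\right].} \tag{12}
$$

This has a simple interpretation. Let $V_e(w)$ be the infimum over $\lambda$ of the right side at $W(S')=w$. From Eq. (11),

$$
E_\lambda-\lambda\,\partial_\lambda E_\lambda=\left(\frac{\vartheta^2-3\Lambda}{\lambda^2-3\Lambda}\right)^{3/2}.
$$

Wherever $V_e>0$ the infimum is attained. At the minimizing $\lambda$ one has $V_e'=\lambda$ and $V_e=A(\lambda^2-3\Lambda)^{-3/2}$, where $A=\int_S\alpha(\vartheta^2-3\Lambda)^{3/2}dV$. By Eq. (5), the scale factor $a_e=V_e^{1/3}$ obeys

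$$
H_e^2=\frac\Lambda3+\frac{A^{2/3}}{9a_e^2}. \tag{13}
$$

So the data on $S$ determine an empty open Friedmann model, and at equal four-volume this model is at least as large as every slice of $\mathcal M$.

For $\Lambda=0$ one has $E_\lambda=\vartheta^3/(4\lambda^3)+3\lambda/(4\vartheta)$, and the optimized bound reads

$$
V(S')^{4/3}\leq\left(\int_S\alpha\vartheta^3dV\right)^{1/3}\left(\int_S\frac{\alpha}{\vartheta}\,dV+\frac43\left[W(S')-W(S)\right]\right). \tag{14}
$$

The bound is sharp. Let $\mathcal M$ be an empty open Friedmann model with compact hyperbolic sections, cosmic time $t$ and any $\Lambda\geq0$. Let $S$ be *any* slice and $\chi=-t|_S$. The observers are then the comoving ones, all their segments are optimal, and Eq. (8) is an equality. If $S'$ is the homogeneous slice of expansion $\lambda$, then Eqs. (9) and (11) are equalities, and so is Eq. (12).

### C. Independence of the foliation

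Define

$$
\Gamma(S)=\inf\left\{\langle\alpha E_\lambda(\vartheta)\rangle\ :\ \chi\text{ admissible},\ \lambda>\lambda_c\right\}\geq1, \tag{15}
$$

with $\Gamma=\infty$ if no $\chi$ is admissible. This number depends only on $h_{ij}$, $\xi_{ij}$ and $\Lambda$. If some $\chi$ makes $\vartheta$ a constant larger than $\lambda_c$, then $\Gamma$ is at most the mean Lorentz factor $\langle\alpha\rangle$ of these uniformly expanding observers.

Applying Eq. (12) in both directions gives the second result.

**If $W(S)=W(S')$, then**

$$
\boxed{\,\frac1{\Gamma(S')}\ \leq\ \frac{V(S')}{V(S)}\ \leq\ \Gamma(S).} \tag{16}
$$

Nothing is assumed about the distance or the relative tilt between the two slices. In the empty model above, the upper bound is attained for every $S$.

Consider two foliations whose leaves have $\Gamma\leq1+\delta$. At equal $w$, their scale factors agree within a factor $(1+\delta)^{1/3}$, and their clock rates $dt/dw$ within a factor $1+\delta$. For a smooth test function $\psi(w)$ of compact support, Eq. (5) gives $\int\psi\,\ddot a\,dt=\frac14\int\psi''a^4dw$. Hence

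$$
\left|\int\psi\,\ddot a_1\,dt_1-\int\psi\,\ddot a_2\,dt_2\right|\leq\frac{(1+\delta)^{4/3}-1}{4}\int|\psi''|\,a_1^4\,dw . \tag{17}
$$

The fluid-intrinsic volume of [5], whose growth is governed by the expansion of the matter itself, equals $\langle\gamma\rangle V$. It therefore obeys Eq. (16) with $\Gamma$ replaced by $\Gamma\max(\langle\gamma\rangle_S,\langle\gamma\rangle_{S'})$. This correction is again of second order in a velocity.

To estimate $\Gamma$ it is enough to solve a linear equation. Suppose $\lambda=\langle\xi\rangle>\lambda_c$, and solve

$$
\Delta\chi=\langle\xi\rangle-\xi . \tag{18}
$$

Put $s=|D\chi|$, and let the function $\mu$ bound the operator norms of $\xi_{ij}$ and $D_iD_j\chi$. Equation (7) becomes

$$
\vartheta-\lambda=(\alpha-1)\xi-\alpha^{-2}D^i\chi D^j\chi\left(\alpha\xi_{ij}+D_iD_j\chi\right),
$$

so that $|\vartheta-\lambda|\leq\frac72\mu s^2$.

Assume that $35\mu s^2\leq\lambda-\lambda_c$ on $S$. Then $\chi$ is admissible, and $(\vartheta^2-3\Lambda)/(\lambda^2-3\Lambda)$ lies in $[0.81,1.21]$. Equation (11) then gives $E_\lambda-1\leq2(\vartheta-\lambda)^2/(\lambda^2-3\Lambda)$. Therefore

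$$
\Gamma(S)\leq\left\langle\sqrt{1+s^2}\left(1+\frac{25\,\mu^2s^4}{\lambda^2-3\Lambda}\right)\right\rangle=1+\tfrac12\langle s^2\rangle+\text{quartic terms}. \tag{19}
$$

The variance of $\xi$, which drives the kinematical backreaction in Eq. (4), does not appear at leading order. For comoving slices of a nearly Newtonian flow, $-D\chi$ is the usual peculiar velocity. As an illustration, $s\sim10^{-3}$, $\mu\sim100H$ and $\lambda^2-3\Lambda\sim3H^2$ give $\Gamma-1\lesssim10^{-6}$.

The coefficient $\frac12$ cannot be lowered. In the compact Milne universe take the slice $t=t_0+\epsilon Y$, where $\Delta Y=-\kappa^2Y$ on the slice $t=t_0$. Here $\Gamma$ is exactly the volume ratio to the homogeneous slice with the same $W$. To second order in $\epsilon$,

$$
\Gamma-1=\tfrac12\epsilon^2\left(\kappa^2+3t_0^{-2}\right)\langle Y^2\rangle,\qquad \tfrac12\langle s^2\rangle=\left[1+3(\kappa t_0)^{-2}\right](\Gamma-1).
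$$

The ratio of the two tends to one as $\kappa\to\infty$.

Finally, for $\Lambda=0$ the right side of Eq. (14) is affine in $W(S')$. Every foliation therefore satisfies

$$
\tfrac12\left[a^4(w-h)+a^4(w+h)\right]\leq\Gamma(w)^{4/3}\,a^4(w), \tag{20}
$$

where only the middle leaf enters $\Gamma$. By Eq. (5), acceleration is convexity of $a^4(w)$, so Eq. (20) limits it for every choice of lapse. For example, during exponential expansion $V$ is affine in $w$. One doubling of $a$ at a constant Hubble rate then requires $\Gamma^{4/3}\geq8.5/4.5^{4/3}$, that is, $\Gamma>1.10$.

## IV. The bound on the total backreaction

We now include $\Lambda$ and the matter term of Eq. (3). Some smearing in time is unavoidable, because $\langle\xi\,\partial_tN\rangle$ can be given any value on a slice where $\xi$ is not constant.

Consider a foliation with $\Gamma\leq1+\delta$ for $w_1\leq w\leq w_2$. Let $V_m$ and $r_m$ be the maxima of $V$ and $r$ over the region it covers. We assume that the universe goes on expanding faster than de Sitter space. Precisely, there are a slice $S_3$ with $w_3=W(S_3)>w_2$ and a number $\lambda_1>\lambda_c$ such that

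$$
V(S_3)>(1+\delta)V(w_2)+\lambda_1(w_3-w_2). \tag{21}
$$

We write

$$
b=V_m\left[\frac{\delta(1+\delta)}{\lambda_1^2/3-\Lambda}\right]^{1/2}.
$$

The strategy is to compare the foliation with slices of nearly constant mean curvature, on which backreaction has a sign [10]. The resulting differential inequality is a Lorentzian analogue of that of [23]. No CMC slice is assumed to exist.

### A. Auxiliary slices

For $\lambda>\lambda_c$, define

$$
\Phi(\lambda)=\sup_S\left[V(S)-\lambda W(S)\right],\qquad U(w)=\inf_{\lambda>\lambda_c}\left[\Phi(\lambda)+\lambda w\right].
$$

The function $\Phi$ is convex, and it is finite by Eq. (12). The function $U$ is concave, and $V(S)\leq U(W(S))$ for every slice. On our foliation, Eq. (12) gives

$$
V(w)\leq U(w)\leq(1+\delta)V(w). \tag{22}
$$

Choose a smooth time function $T:\mathcal M\to\mathbb R$ whose level sets are slices, and write every slice as a graph over $\{T=0\}$ [24]. By compactness we can reparametrize $T$ so that $X^a\nabla_aT\geq1$ for all future unit timelike $X^a$. For integer $j$ let

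$$
\varphi_j=\frac{\sinh(\kappa_jT)}{\sinh\left(\kappa_j(j+\frac12)\right)} .
$$

We take $\kappa_j\geq j$ so large that $|\varphi_j|\leq1/j$ for $|T|\leq j$, and $|\varphi_j|>j+|\xi|$ on the two slices $T=\pm(j+1)$.

For $\lambda_c<\lambda<j$, put $k=\lambda+\varphi_j$. Since $X^a\nabla_ak\geq j|\varphi_j|$, we have

$$
X^a\nabla_ak+\tfrac13k^2\geq\tfrac13\lambda^2 . \tag{23}
$$

We use Gerhardt's existence theorem [25]. It states that if a smooth function $k$ satisfies $\xi\geq k$ on one compact slice and $\xi\leq k$ on a later one, then a slice with $\xi=k$ lies between them. The slices $T=\mp(j+1)$ are such barriers. We obtain a slice $S_j(\lambda)$ on which $\xi=k$.

Apply Sec. III A to this slice with $\chi=0$. By Eqs. (8) and (23),

$$
\partial_\tau(\theta-k)\leq-\left(\tfrac13\lambda^2-\Lambda\right)-\tfrac13(\theta+k)(\theta-k).
$$

So $\theta-k$, which vanishes at $\tau=0$, is negative for $\tau>0$ and positive for $\tau<0$. It follows that $J(m)-\int_0^mkJ\,d\tau<1$ unless $m=0$. By Eqs. (9) and (10), $S_j(\lambda)$ is the unique maximizer of $V-\lambda W-P_j$. Here $P_j(S)\geq0$ is the integral of $|\varphi_j|$ over the region between $S$ and $\{T=0\}$. We call the maximum $\Phi_j(\lambda)$.

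By Eq. (2), the linearization of $\xi-k$ under normal displacements is $\Delta-c$, where

$$
c=\xi_{ij}\xi^{ij}+R_{ab}n^an^b+n^a\nabla_ak\ \geq\ \tfrac13\lambda^2-\Lambda+r>0 .
$$

This operator is invertible, so $S_j(\lambda)$ depends smoothly on $\lambda$. Its lapse $N_j$ with respect to $-\lambda$ solves $-\Delta N_j+cN_j=1$, and is positive by the maximum principle. The slices $S_j(\lambda)$ thus form a foliation, with

$$
\frac{d\Phi_j}{d\lambda}=-W,\qquad\frac{dW}{d\lambda}=-\int N_j\,dV,\qquad\int cN_j\,dV=V .
$$

Label these slices by $w$. Let $V_j(w)$ be their volume, and set $U_j=V_j-P_j=\Phi_j+\lambda w$. Then $U_j'=\lambda$ and $U_j''=-1/\int N_j\,dV$. Let $\tilde r$ equal $r$ in the region covered by our original foliation and zero elsewhere, and put $r_j(w)=\int N_j\tilde r\,dV/\int N_j\,dV$. The lower bound on $c$ gives

$$
-V_jU_j''\geq\tfrac13U_j'^2-\Lambda+r_j . \tag{24}
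$$

### B. Comparison with the given foliation

For each fixed slice $P_j\to0$, and $\Phi_j\leq\Phi$. Hence $\Phi_j\to\Phi$, locally uniformly by convexity. Moreover $0\leq P_j(S_j(\lambda))\leq\Phi-\Phi_j\to0$.

We check that the auxiliary slices span the interval $[w_1,w_2]$ for large $j$.

* Suppose $W(S_j(\lambda_1))\leq w_2$ along a subsequence. Then $\Phi+\lambda w_2$ is nondecreasing for $\lambda\geq\lambda_1$, so the infimum defining $U(w_2)$ can be taken over $\lambda\leq\lambda_1$. This gives $U(w_3)\leq U(w_2)+\lambda_1(w_3-w_2)$, which contradicts Eqs. (21) and (22).
* There are slices with $W<w_1$, so $\Phi+\lambda w_1\to\infty$ as $\lambda\to\infty$. Choose $\lambda_2>\lambda_1$ at which this function exceeds its value at $\lambda_1$. By convexity of $\Phi_j$, we have $W(S_j(\lambda_2))<w_1$ for large $j$.

On $[w_1,w_2]$, therefore, $U_j(w)$ is the minimum of $\Phi_j+\lambda w$, attained in $[\lambda_1,\lambda_2]$. Both $U_j$ and $V_j$ converge uniformly to $U$. Equations (22) and (24) give, in the sense of distributions,

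$$
U''\leq-\frac{\lambda_1^2/3-\Lambda}{(1+\delta)V_m}. \tag{25}
$$

Next we show that the two foliations are close. Take one leaf of each, with the same label $w$. Let $e_j(w)$ be the four-volume of the region where the first lies to the future of the second. The opposite region has the same four-volume.

The pointwise maximum and minimum of the two graphs have $W=w\pm e_j$, and their volumes add up to $V(w)+V_j(w)$. Both are limits of slices. Indeed, write them as half the sum of the graph functions plus or minus half the absolute difference, and smooth the absolute value near zero, keeping its slope at most one. The new gradients are convex combinations of the original ones, so the graphs stay spacelike for a small smoothing, and their volumes converge. Hence

$$
V(w)+V_j(w)\leq U(w+e_j)+U(w-e_j).
$$

By Eq. (22), it follows that $2U(w)-U(w+e_j)-U(w-e_j)\leq\delta V_m+o(1)$. The left side is nondecreasing in $e_j$, and Eq. (25) bounds it below by a quadratic while $w\pm e_j\in[w_1,w_2]$. We conclude that

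$$
e_j(w)\leq b+o(1), \tag{26}
$$

uniformly on compact subsets of $(w_1+b,w_2-b)$.

Let $\psi\geq0$ be smooth with compact support in that interval, and put $\zeta=\psi a^{-2}$. The functions $r_j$ and $\langle Nr\rangle$ are the $w$-derivatives of the integrals of $\tilde r$ over the pasts of the respective leaves. These integrals differ by at most $r_me_j$. Integrating by parts,

$$
\int\zeta\,r_j\,dw\geq\int\zeta\langle Nr\rangle\,dw-b\,r_m\int|\zeta'|\,dw-o(1).
$$

Now multiply Eq. (24) by $\psi\,U_j^{1/3}/V_j$, integrate by parts, and use Eq. (22). As $j\to\infty$ this gives

$$
\int\left[\tfrac34\psi''U^{4/3}-\Lambda\psi\,U^{-2/3}\right]dw\leq-(1+\delta)^{-2/3}\left[\int\zeta\langle Nr\rangle\,dw-b\,r_m\int|\zeta'|\,dw\right]. \tag{27}
$$

On the other hand, Eqs. (3) and (5) give

$$
\int\zeta\,\mathcal B\,dw=\int\left[\tfrac34\psi''a^4-\Lambda\psi a^{-2}+\zeta\langle Nr\rangle\right]dw .
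$$

We subtract the two, using $a^{-2}\geq U^{-2/3}$, $0\le\frac34(U^{4/3}-a^4)\leq\delta(1+\delta)a^4$ and $1-(1+\delta)^{-2/3}\leq\frac23\delta$. Writing $(\psi'')_-=\max(-\psi'',0)$, we obtain the third result.

**If $\Gamma\leq1+\delta$ on $[w_1,w_2]$ and Eq. (21) holds, then for every smooth $\psi\geq0$ compactly supported in $(w_1+b,w_2-b)$,**

$$
\boxed{\int\frac{\psi\,\mathcal B}{a^2}\,dw\leq\delta\int\left[(1+\delta)(\psi'')_-\,a^4+\frac{2\psi}{3a^2}\langle Nr\rangle\right]dw+b\,r_m\int\left|\left(\frac\psi{a^2}\right)'\right|dw .} \tag{28}
$$

The individual terms of Eq. (4) may be large. Their sum, smeared over a Hubble time, is at most of order $\delta\,(H^2+\langle Nr\rangle)+\sqrt\delta\,r_m$ when $\lambda_1-\lambda_c$ is of order $H$. Only an upper bound is possible, since a homogeneous anisotropic vacuum model with $\xi>\lambda_c$ has $\delta=0$ and $\mathcal B=-2\Sigma^2<0$.

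The proof also applies with $r$ replaced by zero in Eqs. (1) and (3). The density then disappears from the bound:

$$
\int\psi\,(3\ddot a-\Lambda a)\,dt\leq\delta(1+\delta)\int(\psi'')_-\,a^4\,dw . \tag{29}
$$

## V. Conclusion and Outlook

The averaged equations of [2] and their successors [3–5] hold in every foliation, but do not relate one foliation to another. For closed universes obeying the strong energy condition, Eq. (12) supplies this relation. All foliations with $\Gamma$ close to one describe the same averaged expansion history. The error is of second order in a peculiar velocity, has an optimal coefficient, and contains no factor of the size of the universe. In none of these foliations can backreaction produce an acceleration of order $H^2$, beyond that due to $\Lambda$, for longer than a fraction of order $\sqrt{\Gamma-1}$ of a Hubble time. This holds however inhomogeneous the lapse is.

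The results have limits. They concern global averages on compact slices, such as periodic simulation boxes, whereas the bounds of [9] also apply to subdomains and to general scalars. They control the Riemannian and fluid-intrinsic volumes, but not the scale factor defined in [2] by integrating the projected fluid expansion, which is in general not a volume. The matter term in Eq. (28) involves the maximum density, so for large contrasts Eq. (29) is the useful form. Finally, we have not proved that $\Gamma$ is close to one in the real Universe. It can be bounded on any slice of a simulation by solving Eq. (18) and evaluating Eqs. (7) and (15). Extending Eq. (12) to domains with a boundary, and to averages on the light cone, remains open.
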